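# One recursion for the Ikeda–Naruse localization formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikeda and Naruse expressed the restriction of an equivariant Schubert class to a torus fixed point, on a Grassmannian or a maximal isotropic Grassmannian, in two ways: as a sum over excited Young diagrams, and as a value of a factorial Schur, $P$- or $Q$-function. We give a short self-contained proof of both formulas in all four classical types. Each of the three quantities satisfies, directly from its definition, the same recursion under removal of a corner box.

## 1. Introduction

The main results of Ikeda and Naruse [IN] are the excited diagram formula (their Theorems 1 and 3) and the closed formula (their Theorems 2 and 4). These are parts (I) and (II) of the theorem in §2.

**Known proofs of (I).** In types A and C, Lakshmibai–Raghavan–Sankaran [LRS] and Kreiman [Kr] obtained the formula from Gröbner degenerations. The simplest proof I know that covers all types is that of [IN]. It has four ingredients:

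1. the Andersen–Jantzen–Soergel/Billey formula [AJS, Bi];
2. Stembridge's theorem that the relevant Weyl group elements are fully commutative [St];
3. a bijection between excited diagrams and reduced subwords of a row-reading word;
4. a computation of the root sequence of that word.

The later extensions to $K$-theory and to heaps [GK, NO, MNS2] also go through subwords.

**Known proofs of (II).** Type A is due to Knutson–Tao [KT] and to [LRS], and type C to Ikeda [Ik]. The proofs in [Ik, IN] match the equivariant Chevalley formula with a Pieri rule and a vanishing theorem for Ivanov's functions [Iv]. Divided differences on rings of symmetric functions are used in [IMN, IN2]. In [IN2] they are combined with the vanishing theorem and a GKM ring. Anderson and Nigro [AN] treat types A and D through the Satake correspondence and the Chevalley formula.

**What is new.** The contribution is the proof, which uses none of the results just listed.

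- For (I), a direct argument with tokens (Lemma 3) replaces full commutativity and the bijection with subwords. No reduced word appears.
- For (II), two identities read off from the definition of $P_\lambda$ (Lemma 4) replace the Chevalley formula, the Pieri rule and the vanishing theorem. It helps to use exactly one variable for each row of the fixed point's diagram.

The geometric recursion itself is well known. It is the left divided difference relation (see [KK, Br, Ty, MNS1]), which is the inductive step in a proof of ingredient 1. We prove it in §4. Lemma 3 is the counterpart for diagrams of the vertex decomposition of subword complexes [KM, Kn].

The only outside inputs to the theorem are the Bruhat decomposition and the formal properties of equivariant fundamental classes. Both are recalled in §4.

## 2. The theorem

Let $X=G/P$ be one of the complex varieties

$$\text{(A) } SL(n)/P_d,\quad \text{(B) } SO(2n+1)/P_n,\quad \text{(C) } Sp(2n)/P_n,\quad \text{(D) } SO(2n+2)/P_{n+1}.$$

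The remaining space $SO(2n+2)/P_n$ is obtained from (D) by $\varepsilon_{n+1}\mapsto-\varepsilon_{n+1}$. Let $T$ be the maximal torus, with standard characters $\varepsilon_i$, and let $B^-$ be the opposite Borel subgroup. We identify a character with its first Chern class in $H_T^2(\mathrm{pt})$.

### Shapes and weights

The *board* is the $d\times(n-d)$ rectangle in type A, and $\{(i,j):1\le i\le j\le n\}$ in the other types. Order its boxes componentwise. A *shape* is a lower order ideal of the board. It is the diagram of a partition in type A, and the shifted diagram of a strict partition otherwise. We write $\ell(\lambda)$ for the number of nonzero parts.

Shapes $\mu$ index the minimal coset representatives $v_\mu$, the fixed points $e_\mu=v_\mu P$, and the Schubert varieties $X_\mu=\overline{B^-e_\mu}$. Write $[X_\lambda]|_\mu$ for the restriction of $[X_\lambda]\in H_T^*(X)$ to $e_\mu$. We now recall this indexing and attach a weight $\beta_\mu(c)$ to each box $c$.

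*Type A.* Put $p_i=\mu_i+d+1-i$ for $1\le i\le d$. Let $q_1<\dots<q_{n-d}$ be the other elements of $\{1,\dots,n\}$. Then

$$v_\mu=(p_d,\dots,p_1,q_1,\dots,q_{n-d}),\qquad \beta_\mu(i,j)=\varepsilon_{q_j}-\varepsilon_{p_i}.$$

*Types B, C, D.* Put $t_k=\varepsilon_{n+1-k}$ for $1\le k\le n$. Put $t_0=\varepsilon_{n+1}$ in type D and $t_0=0$ in types B and C. Let $r=\ell(\mu)$, and let $m_1<\dots<m_{n-r}$ be the elements of $\{1,\dots,n\}$ that are not parts of $\mu$. Form the list

$$u(\mu)=(u_1,\dots,u_N)=\bigl(t_{\mu_1},\dots,t_{\mu_r},\ [-(-1)^rt_0],\ -t_{m_1},\dots,-t_{m_{n-r}}\bigr),$$

where the bracketed entry is present only in type D. Then $v_\mu$ is the signed permutation $\varepsilon_{N+1-i}\mapsto-u_i$, and

$$\beta_\mu(i,j)=\begin{cases}2^{-\delta_{ij}}(u_i+u_j)&\text{(B)},\\ u_i+u_j&\text{(C)},\\ u_i+u_{j+1}&\text{(D)}.\end{cases}$$

In the notation of [IN], $u_i=\varepsilon_{v(N+i)}=-\varepsilon_{v(N+1-i)}$, so these are the weights used there.

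### Excited diagrams

For a box $c$, define a target $c^+$ and a set $K(c)$ as follows.

| Box $c$ | $c^+$ | $K(c)$ |
|---|---|---|
| $(i,i)$ in types B, C | $c+(1,1)$ | $c+\{(0,1),(1,1)\}$ |
| $(i,i)$ in type D | $c+(2,2)$ | $c+\{(0,1),(1,1),(1,2),(2,2)\}$ |
| all other cases | $c+(1,1)$ | $c+\{(0,1),(1,0),(1,1)\}$ |

Place a token on each box of $\lambda$. A token may move from $c$ to $c^+$ if all boxes of $K(c)$ are on the board and vacant. Let $\mathcal E(\lambda,\mu)$ be the set of subsets of $\mu$ that can be reached by such moves.

The boxes of $K(c)$ are $>c$ and $\le c^+$. So a sequence of moves that ends inside $\mu$ involves only boxes of $\mu$. Hence this definition agrees with that of [IN], and $\mathcal E(\lambda,\mu)$ is empty unless $\lambda\subseteq\mu$.

### Factorial functions

Put $(z|a)^k=(z-a_1)\cdots(z-a_k)$. The factorial Schur function is

$$S_\lambda(x_1,\dots,x_d|a)=\frac{\det\bigl((x_j|a)^{\lambda_i+d-i}\bigr)}{\prod_{i<j}(x_i-x_j)}.$$

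For $x=(x_1,\dots,x_m)$ and a tuple $\lambda=(\lambda_1,\dots,\lambda_l)$ of nonnegative integers, put

$$P_\lambda(x|a)=\sum_{i_1,\dots,i_l\ \mathrm{distinct}}\ \prod_{h=1}^l\Biggl((x_{i_h}|a)^{\lambda_h}\prod_{j\notin\{i_1,\dots,i_h\}}\frac{x_{i_h}+x_j}{x_{i_h}-x_j}\Biggr).\tag{1}$$

For a strict partition, written without zeros, this is Ivanov's factorial $P$-function. It is symmetric in $x$, and its product with the Vandermonde determinant is a polynomial. Hence it is itself a polynomial.

**Theorem** (Ikeda–Naruse). *Let $\lambda,\mu$ be shapes and $r=\ell(\mu)$. Then*

$$[X_\lambda]|_\mu=\sum_{C\in\mathcal E(\lambda,\mu)}\ \prod_{c\in C}\beta_\mu(c),\tag{I}$$

$$[X_\lambda]|_\mu=\begin{cases}(-1)^{|\lambda|}S_\lambda(\varepsilon_{p_1},\dots,\varepsilon_{p_d}\,|\,\varepsilon_1,\dots,\varepsilon_n)&\text{(A)},\\ P_\lambda(t_{\mu_1},\dots,t_{\mu_r}\,|\,(-1)^rt_0,t_1,\dots,t_n)&\text{(B, D)},\\ 2^{\ell(\lambda)}P_\lambda(t_{\mu_1},\dots,t_{\mu_r}\,|\,0,t_1,\dots,t_n)&\text{(C)}.\end{cases}\tag{II}$$

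In [IN] the list of variables of $P_\lambda$ is padded to length $n$. We recover that form in §7.

## 3. The recursion

Give each box $(i,j)$ a simple root, called its *colour*:

- in type A, the root $\varepsilon_k-\varepsilon_{k+1}$ with $k=d+j-i$;
- in the other types, if $i<j$, the root $t_k-t_{k-1}$ with $k=j-i+1$;
- if $i=j$, the root $t_1$ in type B, $2t_1$ in type C, and $t_1-(-1)^it_0$ in type D.

The boxes of one colour form a chain $c,c^+,c^{++},\dots$. A *corner* of a shape is a maximal box, so a shape has at most one corner of each colour.

Let $\lambda^\alpha$ denote $\lambda$ with its corner of colour $\alpha$ removed. **If there is no such corner, any term involving $\lambda^\alpha$ is read as zero.**

Consider the following conditions on a function $F$ from pairs of shapes to $H_T^*(\mathrm{pt})$:

$$\boxed{\begin{aligned}F(\lambda,\varnothing)&=\delta_{\lambda,\varnothing},\\ F(\lambda,\mu)&=s_\alpha F(\lambda,\mu^\alpha)+\alpha\,F(\lambda^\alpha,\mu)\quad\text{whenever $\mu^\alpha$ exists.}\end{aligned}}\tag{R}$$

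Every nonempty shape has a corner, so (R) has at most one solution, by induction on $|\lambda|+|\mu|$. We will show that each expression in the theorem is a solution. First we record how simple reflections act on shapes.

**Lemma 1.** *Let $\alpha$ be a simple root, let $s=s_\alpha$, and write $se_\mu=e_\nu$. Then $|\nu|<|\mu|$ if and only if $\mu$ has a corner $b$ of colour $\alpha$. In that case*

$$sv_\mu=v_{\mu^\alpha},\qquad \beta_\mu(b)=\alpha,\qquad \beta_\mu(c)=s\beta_{\mu^\alpha}(c)\ \text{ for every box } c.$$

*Proof.* The third identity follows from the first, because $\beta_\mu(c)$ is $v_\mu$ applied to a vector independent of $\mu$.

In type A, let $\alpha=\varepsilon_k-\varepsilon_{k+1}$. The point $e_\mu$ is determined by the set $\{p_i\}$, on which $s$ acts by exchanging $k$ and $k+1$. The size drops exactly when $k+1=p_i$ and $k=q_j$ for some $i,j$. This says that row $i$ ends in a corner of colour $\alpha$. Exactly $\mu_i$ of the $q$'s are less than $p_i$, so $j=\mu_i$ and this corner has weight $\alpha$. Exchanging $p_i$ and $q_j$ gives $v_{\mu^\alpha}$.

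In the other types, $e_\mu$ is determined by the set of entries of $u(\mu)$. The parts of $\mu$ are the $k\ge1$ for which $+t_k$ is an entry. There are three cases.

- *$\alpha=t_k-t_{k-1}$ with $k\ge2$.* The size drops exactly when $k$ is a part $\mu_i$ and $k-1$ is not a part. This says that $(i,j)=(i,i+k-1)$ is a corner. The entries between $u_i=t_k$ and $-t_{k-1}$ are, up to sign and order, $t_1,\dots,t_{k-2}$, and also $t_0$ in type D. So $-t_{k-1}$ is $u_j$ in types B and C, and $u_{j+1}$ in type D.
- *$\alpha=t_1$ or $2t_1$.* Here $s$ negates $t_1$. The size drops exactly when $\mu_r=1$, that is, when $(r,r)$ is a corner. Then $u_r=t_1$.
- *$\alpha=t_1-\theta$ with $\theta=\pm t_0$, in type D.* Here $s$ exchanges $t_1$ and $\theta$. The size drops exactly when $t_1$ and $-\theta$ are both entries, that is, when $\mu_r=1$ and $\theta=(-1)^rt_0$. This says that $(r,r)$ is a corner of colour $\alpha$. Then $(u_r,u_{r+1})=(t_1,-\theta)$, which $s$ sends to $(\theta,-t_1)$.

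In each case the corner has weight $\alpha$, and applying $s$ entrywise turns $u(\mu)$ into $u(\mu^\alpha)$. ∎

Since $s^2=1$, the lemma also shows that $\mu^\alpha$ has no corner of colour $\alpha$.

## 4. Schubert classes satisfy (R)

We use the following standard facts.

- *Bruhat decomposition* [Sp, Ch. 8]. The variety $X$ is the disjoint union of the orbits $B^-e_\lambda$, of codimension $|\lambda|$. For a simple reflection $s=s_\alpha$, the set $M=B^-\cup B^-sB^-$ is a parabolic subgroup, $M/B^-\cong\mathbb P^1$, and $Me_\lambda=B^-e_\lambda\cup B^-se_\lambda$.
- *Fundamental classes* [AF]. Equivariant fundamental classes are compatible with flat pullback and with intersection by invariant divisors. Proper pushforward $\pi_*$ is $H_T^*(\mathrm{pt})$-linear. It sends $[Z]$ to $0$ if $\dim\pi(Z)<\dim Z$, and to $\deg(Z/\pi(Z))\,[\pi(Z)]$ otherwise.

By dimension, $e_\nu\notin X_\lambda$ when $|\nu|<|\lambda|$. Together with $X_\varnothing=X$, this gives the initial condition in (R).

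**Lemma 2.** *For a simple root $\alpha$ and $s=s_\alpha$, we have $[X_\lambda]-[sX_\lambda]=\alpha\,[X_{\lambda^\alpha}]$.*

*Proof.* Consider the $M$-stable variety

$$Z=\{(gB^-,y)\in M/B^-\times X:\ y\in gX_\lambda\}.$$

It is a locally trivial bundle over $\mathbb P^1$, with fibres $X_\lambda$ over $0=B^-$ and $sX_\lambda$ over $\infty=sB^-$. The tangent weights of $\mathbb P^1$ at these points are $\alpha$ and $-\alpha$, so $[0]-[\infty]=\alpha$ in $H_T^2(\mathbb P^1)$. Pull this relation back to $Z$ and push it forward along the projection $\pi:Z\to X$. This gives

$$[X_\lambda]-[sX_\lambda]=\alpha\,\pi_*[Z].$$

Write $se_\lambda=e_\nu$. Then $\pi(Z)=\overline{Me_\lambda}=X_\lambda\cup X_\nu$. If $\lambda^\alpha$ does not exist, then $|\nu|\ge|\lambda|$ by Lemma 1. So $\dim\pi(Z)<\dim Z$ and $\pi_*[Z]=0$.

Otherwise $\nu=\lambda^\alpha$, and the irreducible variety $\pi(Z)$ equals $X_\nu$. The fibre of $\pi$ over $e_\nu$ is a closed $T$-stable subset of $\mathbb P^1$ containing $\infty$ but not $0$, so it is a single point. By $B^-$-equivariance, $\pi$ is bijective over the dense orbit $B^-e_\nu$. Hence it has degree one, and $\pi_*[Z]=[X_\nu]$. ∎

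Suppose that $\mu^\alpha$ exists. Translation by a representative of $s$ sends $e_{\mu^\alpha}$ to $e_\mu$ and twists the action of $T$ by $s$. Therefore $[sX_\lambda]|_\mu=s\bigl([X_\lambda]|_{\mu^\alpha}\bigr)$. Restricting Lemma 2 to $e_\mu$ now gives (R).

## 5. Excited diagrams satisfy (R)

**Lemma 3.** *Let $b$ be a corner of $\mu$ of colour $\alpha$. The members of $\mathcal E(\lambda,\mu)$ containing $b$ are exactly the sets $C\cup\{b\}$ with $C\in\mathcal E(\lambda^\alpha,\mu^\alpha)$. In particular, there are none if $\lambda^\alpha$ does not exist.*

*Proof.* Boxes on adjacent diagonals are comparable. Tokens on adjacent diagonals never overtake each other, because $K(c)$ contains every box between $c$ and $c^+$ on a diagonal adjacent to that of $c$.

Suppose that a sequence of moves inside $\mu$ takes the token at $c\in\lambda$ to $b$. Then $c$ has colour $\alpha$. A token starting immediately to the right of $c$ or immediately below $c$ would end at a box of $\mu$ greater than $b$, which is impossible. So $c$ is a corner of $\lambda$. Erase its token. All other moves remain legal, and they lead from $\lambda^\alpha$ to a subset of $\mu^\alpha$.

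Conversely, let $c$ be the corner of $\lambda$ of colour $\alpha$, and let $C\in\mathcal E(\lambda^\alpha,\mu^\alpha)$. Since $\lambda^\alpha\subseteq\mu^\alpha$, we have $b\notin\lambda^\alpha$. The boxes $b$ and $c$ have the same colour, so this forces $c\le b$. Starting from $\lambda$, first move the token at $c$ all the way to $b$. This is legal because every box greater than $c$ is vacant. Then perform the moves that lead from $\lambda^\alpha$ to $C$. They involve only boxes of $\mu^\alpha$, so the token at $b$ does not obstruct them. ∎

**Proof of (I).** Let $F(\lambda,\mu)$ be the right side of (I). The initial condition is clear. Split the sum according to whether the diagram contains the corner $b$. The diagrams without $b$ form $\mathcal E(\lambda,\mu^\alpha)$, so Lemmas 1 and 3 give

$$F(\lambda,\mu)=s_\alpha F(\lambda,\mu^\alpha)+\alpha\cdot s_\alpha F(\lambda^\alpha,\mu^\alpha).$$

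The shape $\lambda^\alpha$, if it exists, has no corner of colour $\alpha$. The same identity applied to it therefore reads $F(\lambda^\alpha,\mu)=s_\alpha F(\lambda^\alpha,\mu^\alpha)$. Substituting gives (R). By §4 and uniqueness, (I) follows. ∎

## 6. Factorial functions satisfy (R)

Let $\tau_k$ exchange $a_k$ and $a_{k+1}$. Directly from the definition,

$$(z|a)^j-(z|\tau_ka)^j=\delta_{jk}\,(a_{k+1}-a_k)\,(z|a)^{k-1}.\tag{2}$$

**Proof of (II) in type A.** Let $F(\lambda,\mu)$ be the right side of (II). We have $S_\varnothing=1$ by Vandermonde's formula. If $\mu=\varnothing\ne\lambda$, the first row of the determinant vanishes, because the variables are $a_1,\dots,a_d$ and $\lambda_1+d-1\ge d$. This gives the initial condition.

Let $\mu$ have a corner of colour $\alpha=\varepsilon_k-\varepsilon_{k+1}$. By Lemma 1, $s_\alpha F(\lambda,\mu^\alpha)$ is obtained from $F(\lambda,\mu)$ by keeping the variables and applying $\tau_k$ to the parameters.

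By (2), the difference $F(\lambda,\mu)-s_\alpha F(\lambda,\mu^\alpha)$ is zero unless $k$ is one of the exponents $\lambda_i+d-i$. In that case it is obtained from $F(\lambda,\mu)$ by lowering this exponent to $k-1$ and multiplying by $-\alpha$. If $k-1$ is already an exponent, two rows agree and the result is zero. The remaining case is exactly the one in which $\lambda^\alpha$ exists, and the result is then $\alpha F(\lambda^\alpha,\mu)$. So (R) holds. ∎

The other types need two identities.

**Lemma 4.** *Let $\lambda$ be a strict partition and $x=(x_1,\dots,x_m)$.*

**(Flip)** $\ P_\lambda(x,a_1\,|\,a_1,a_2,\dots)=P_\lambda(x\,|-a_1,a_2,\dots)$.

**(Swap)** *Suppose that $k$ is a part of $\lambda$, and that either*

- *$k\ge2$ and $k-1$ is not a part, or*
- *$k=1$ and $\ell(\lambda)\equiv m\pmod 2$.*

*Let $\nu$ be obtained by lowering the part $k$ by one, deleting it if $k=1$. Then*

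$$P_\lambda(x|a)-P_\lambda(x|\tau_ka)=(a_{k+1}-a_k)\,P_\nu(x|a).$$

*In all other cases the left side is zero.*

*Proof.* (Flip) Each $(z|a)^{\lambda_h}$ has the factor $z-a_1$, so the terms of (1) that select the new variable vanish. In the other terms, the new variable multiplies the $h$-th factor by $(x_{i_h}+a_1)/(x_{i_h}-a_1)$. This replaces $a_1$ by $-a_1$.

(Swap) By (2), the difference is zero if $k$ is not a part. Otherwise it is $a_{k+1}-a_k$ times the sum (1) with the exponent $k$ lowered to $k-1$. If this creates two equal adjacent exponents, exchanging the two corresponding indices negates each term, so the sum is zero. This settles $k\ge2$.

For $k=1$ the last exponent becomes $0$. We use the classical identity

$$\sum_{i=1}^m g_i=\frac{1-(-1)^m}{2},\qquad\text{where }\ g_i=\prod_{j\ne i}\frac{x_i+x_j}{x_i-x_j}.\tag{3}$$

It follows by setting $z=0$ in the partial fraction expansion

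$$\prod_j\frac{z+x_j}{z-x_j}=1+\sum_i\frac{2x_ig_i}{z-x_i}.$$

Apply (3) to the $m-\ell(\lambda)+1$ variables available to the last index in (1). The sum over that index is $1$ if $\ell(\lambda)\equiv m\pmod2$, and $0$ otherwise. ∎

**Proof of (II) in types B, C, D.** In types B and D, let $F(\lambda,\mu)$ be the right side of (II). For $\mu=\varnothing$ there are no variables, so the initial condition holds. Let $\mu$ have a corner of colour $\alpha$, and put $s=s_\alpha$.

*Off-diagonal corner.* Here $\alpha=t_k-t_{k-1}=a_{k+1}-a_k$ with $k\ge2$. As in type A, $sF(\lambda,\mu^\alpha)$ is $F(\lambda,\mu)$ with $\tau_k$ applied to the parameters. So (R) is exactly Swap.

*Diagonal corner.* Here $\mu_r=1$. Put $y=(t_{\mu_1},\dots,t_{\mu_{r-1}})$ and $\theta=(-1)^rt_0$. We display only the first two parameters, since $s$ fixes the others and fixes $y$. Thus

$$F(\lambda,\mu)=P_\lambda(y,t_1\,|\,\theta,t_1),\qquad F(\lambda,\mu^\alpha)=P_\lambda(y\,|-\theta,t_1).$$

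Let $\lambda^-$ be $\lambda$ with its part $1$ deleted. Terms involving $\lambda^-$ are zero if there is no such part. Let $\chi=1$ if $\ell(\lambda)\equiv r\pmod2$, and $\chi=0$ otherwise. Swap with $k=1$, followed by Flip, gives

$$F(\lambda,\mu)=P_\lambda(y\,|-t_1,\theta)+\chi\,(t_1-\theta)\,F(\lambda^-,\mu).\tag{4}$$

In type D, $\alpha=t_1-\theta$ and $s$ exchanges $t_1$ and $\theta$. So the first term on the right of (4) is $sF(\lambda,\mu^\alpha)$. A diagonal corner of $\lambda$ has colour $\alpha$ exactly when $\chi=1$. Hence (4) is (R).

In type B, $\theta=0$, $\alpha=t_1$, $\lambda^\alpha=\lambda^-$, and $s$ negates $t_1$. Apply Swap once more, now in $r-1$ variables:

$$P_\lambda(y\,|-t_1,0)=P_\lambda(y\,|\,0,-t_1)+(1-\chi)\,t_1\,P_{\lambda^-}(y\,|-t_1,0).$$

The first term on the right is $sF(\lambda,\mu^\alpha)$. Also $P_{\lambda^-}(y\,|-t_1,0)=F(\lambda^-,\mu)$, by (4) applied to $\lambda^-$. Substituting into (4) gives (R).

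The recursion in type C differs from that in type B only in that the diagonal colour is doubled. Removing a corner lowers $\ell(\lambda)$ exactly when the corner is diagonal. So $2^{\ell(\lambda)}$ times the type B solution is the type C solution. ∎

This completes the proof of the theorem.

## 7. Two complements

### The form with $n$ variables

Adjoin two variables $z,-z$ in (1). A term that selects either of them contains the factor $z+(-z)=0$. In every other term their contributions cancel. Setting $z=0$ in the resulting polynomial identity gives

$$P_\lambda(x,0,0|a)=P_\lambda(x|a).$$

Now put $a=((-1)^nt_0,t_1,\dots,t_n)$. Form $a_\mu$ from $(t_{\mu_1},\dots,t_{\mu_r})$ by appending $a_1$ if $n-r$ is odd, and then appending zeros up to length $n$. The number of zeros appended in the second step is even. By Flip and the identity above, the value of $P_\lambda$ in (II) equals $P_\lambda(a_\mu|a)$. This gives Theorem 4 of [IN], with $a_\mu$ the tuple defined in their §8.2.

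In §8.4 of the arXiv version this tuple is rewritten as $x_v$, and for type D with $n$ odd the two parity cases are interchanged. The case $n=3$, $\lambda=\mu=(1)$, where the answer is $\varepsilon_3+\varepsilon_4$, shows that $a_\mu$ is the intended tuple.

### The Giambelli formula

The Pfaffian corollary of [IN] follows by the classical argument. In types B, C, D, append a zero to $\lambda$ if necessary to make its length $l$ even. Then

$$[X_\lambda]=\operatorname{Pf}\bigl([X_{(\lambda_h,\lambda_k)}]\bigr)_{1\le h<k\le l}.$$

Indeed, restriction to the fixed points is injective [AF], and by Flip we may take an even number of variables in (II). Appending the zero then does not change $P_\lambda$, by (3), and likewise $P_{(k,0)}=P_{(k)}$. Rewrite (1) as

$$P_\lambda=\sum_{i_1,\dots,i_l}\ \prod_h (x_{i_h}|a)^{\lambda_h}g_{i_h}\ \prod_{h<k}\frac{x_{i_k}-x_{i_h}}{x_{i_k}+x_{i_h}},$$

where repeated indices contribute zero. By Schur's identity [Mac, III.8], the last product is the Pfaffian of its factors. Expanding this Pfaffian and summing over each pair of indices gives $P_\lambda=\operatorname{Pf}(P_{(\lambda_h,\lambda_k)})$. In type C both sides are multiplied by $2^{\ell(\lambda)}$.
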